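\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\RH}{R_{\mathrm{Hill}}}
\newcommand{\Can}{\mathfrak{C}}

\title{Transition Tori in the Elliptic Restricted Three Body Problem\\ from a Single Centre Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capi\'nski and Zgliczy\'nski proved that the planar restricted three body problem with small eccentricity $e$ has transition chains of invariant tori near the inner collinear libration point, for a sequence of masses and under two nondegeneracy conditions. We give a short proof of their theorem. In pulsating coordinates, with the eccentricity vector as a phase variable, the problem is an autonomous system in $\R^6$, and all the tori lie on the centre manifold of one equilibrium. The perturbation estimates then come from Taylor's formula. The hypotheses are unchanged, and the length of the chains improves from order $e^{1/2}$ to a constant independent of $e$.
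\end{abstract}

\section{Introduction}

The planar restricted three body problem describes a massless particle attracted by a Sun of mass $1-\mu$ and a planet of mass $\mu$, which move on Keplerian orbits of eccentricity $e$. For $e=0$ the libration point $L$ between the two bodies is surrounded by a family of periodic Lyapunov orbits $l(r)$. Llibre, Mart\'inez and Sim\'o \cite{LMS}, who call this point $L_2$, found masses $\mu_k\to0$ for which $L$ has a homoclinic loop and the small orbits $l(r)$ have transversal homoclinic orbits. The resulting chaotic motions keep their energy.

For $e>0$ the energy can change. Capi\'nski and Zgliczy\'nski \cite{CZ} showed that most Lyapunov orbits become invariant tori, and that for $\mu=\mu_k$ some of these tori form transition chains in the sense of Arnold \cite{Ar}. We prove their two theorems in the following form. The precise statements are Theorems \ref{th:tori} and \ref{th:main}.

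\begin{theorem}\label{th:A}
There are $\RH,e_0,\mu^*>0$ such that, for $\mu<\mu^*$ and $e<e_0$, the orbits $l(r)$ with $r$ in a Cantor subset of $[0,\RH]$ continue to quasi-periodic invariant tori of the elliptic problem. The remaining radii have measure $O(e^{1/2})$, uniformly in $\mu$.
\end{theorem}

\begin{theorem}\label{th:B}
Let $\mu=\mu_k$ satisfy the twist condition. Then the conclusion of Theorem \ref{th:A} holds for $\mu$. If the Melnikov function has a nonzero derivative at zero, then there is a radius $R(\mu)\le\mu^{1/3}$ such that, for small $e$, any given compact interval in $(0,R(\mu))$ is spanned up to $O(e)$ by the radii of a transition chain. The chain carries symbolic dynamics with diffusion in energy.
\end{theorem}

In \cite{CZ} the eccentricity must also satisfy a bound $e\mu^{-2/3}<\kappa$. There the exceptional radii have measure $O((e\mu^{-1/3})^{1/2})$, and the chain has length of order $(e\mu^{-1/3})^{1/2}$. The statements above contain these.

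The proof in \cite{CZ} starts from an expansion of the Hamiltonian which is singular as $\mu\to0$. It uses the Lyapunov--Moser normal form and the persistence of a normally hyperbolic manifold with boundary. It then needs an estimate of a splitting angle, a Melnikov theory built on variational equations, and a counting argument to avoid large gaps between the tori.

Our proof rests on one observation. In pulsating coordinates, $e$ and the true anomaly $f$ enter the equations only through the real part of $\zeta=e\exp(if)$, and $\zeta'=i\zeta$. Hence $(L,0)$ is an equilibrium of an autonomous system, which is regular at $\mu=0$, and its invariant manifolds are smooth \emph{in the complex variable $\zeta$}. This has two consequences.
\begin{itemize}
\item On the centre manifold, the terms of order $e$ and $e^2$ are polynomials in $\zeta,\bar\zeta$ of degree at most two. The Lyapunov frequency exceeds two, so these terms produce no resonances. The KAM tori are therefore flat and dense up to $O(e^{3/2})$.
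\item The change of radius along a homoclinic excursion is a smooth function which vanishes at $\zeta=0$. It therefore equals $\re(b\zeta)$, and the Melnikov condition gives $b\ne0$. This is a sine wave in $f$ with amplitude of order $e$, which crosses all the gaps.
\end{itemize}

We know of no proof of the theorem of \cite{CZ} other than the original one. Later papers \cite{CGL,CG,CW} obtain a drift of order one near Lyapunov orbits for other, specific masses, by numerical or computer assisted verification of mechanisms which do not use transition chains. The closest work in method is that of F\'ejoz, Gu\`ardia, Kaloshin and Rold\'an \cite{FGKR} on mean motion resonances. We take from it the idea of averaging twice and comparing $e^{3/2}$ with $e$. In \cite{FGKR} the harmonics in time are followed through expansions of the invariant cylinder and of its inner and outer maps. The variable $\zeta$, which encodes the classical d'Alembert rule, makes those expansions unnecessary. Our description of excursions by the base points of fibres is that of the scattering map of Delshams, de la Llave and Seara \cite{DLS}.

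Besides the theorem of \cite{LMS} we quote three general results: the centre manifold theorem, the KAM theorem for twist maps, and a shadowing theorem. The proof in \cite{CZ} uses the same inputs, with normal hyperbolicity theory in place of the centre manifold theorem. No result of \cite{CZ} is used here.

Section \ref{sec:prelim} sets up the equations. Section \ref{sec:centre} gives a normal form on the centre manifold, and Section \ref{sec:kam} produces the tori. In Section \ref{sec:mel} we intersect their invariant manifolds, and in Section \ref{sec:main} we prove the main theorem. The Appendix computes the twist in Hill's problem, which is needed only to treat all small $\mu$ at once.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Circular Problem}

Put $(m_1,x_1)=(1-\mu,\mu)$ and $(m_2,x_2)=(\mu,\mu-1)$, and let $d_j$ be the distance from $(x,y)$ to $(x_j,0)$. In the rotating frame the circular problem has the Hamiltonian
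\[
H=\frac{(p_x+y)^2+(p_y-x)^2}{2}-\Omega,\qquad
\Omega=\frac{x^2+y^2}{2}+\frac{m_1}{d_1}+\frac{m_2}{d_2}.
\]
The equilibrium $L$ lies over the critical point $(x_L,0)$ of $\Omega$ with $x_2<x_L<x_1$.

We measure lengths in Hill's unit $\nu=\mu^{1/3}$, and write $l(r)$ for the Lyapunov orbit which in this unit has $\oint p\,dq=\pi r^2$. (The radius in \cite{CZ} is a regular reparametrization of ours, which affects none of the statements.) By Lyapunov's theorem the period is analytic in the energy, so $l(r)$ has frequency
\[
\omega(r)=\omega_0+\omega_2r^2+O(r^4).
\]
The \emph{twist condition} is $\omega_2\neq0$.

\begin{theorem}[{\cite[Theorems A and B]{LMS}}]\label{th:LMS}
There is a sequence $\mu_k\to0$ such that the following holds for $\mu=\mu_k$.
\begin{enumerate}
\item The branch of the unstable manifold of $L$ on the side of the Sun first meets $\{y=0,\ x>0\}$ at a point $q^0(0)$ with $p_x=0$. It is thus a homoclinic orbit $q^0(t)$, with $x(t)$ even and $y(t)$ odd.
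\item For all small $r>0$ the first cuts of this section by the corresponding branches of $W^u(l(r))$ and $W^s(l(r))$, which are closed curves near $q^0(0)$, have a common point at which the two manifolds are transversal in their energy level.
\end{enumerate}
\end{theorem}

In the rotating frame the elliptic problem has the Hamiltonian $H+eG+O(e^2)$, where
\[
G=\sum_{j=1,2}\frac{m_jx_j}{d_j^3}\big((x-x_j)\cos t-2y\sin t\big).
\]
The \emph{Melnikov condition} of \cite{CZ} is that the following number is not zero:
\begin{equation}\label{eq:M}
M'_\mu(0)=-2\mu^{-2/3}\int_{-\infty}^0\big(G(q^0(t),t)-G(L,t)\big)\,dt .
\end{equation}

\subsection{The Elliptic Problem as an Autonomous System}

We use the classical frame which rotates and pulsates with the two bodies, with the true anomaly $f$ as time \cite[Chapter 10]{Sz}. The exact equations are
\[
x''-2y'=\frac{\Omega_x}{1+e\cos f},\qquad y''+2x'=\frac{\Omega_y}{1+e\cos f}.
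\]
The passage from the rotating frame is a diffeomorphism of extended phase spaces which sends orbits to orbits, depends smoothly on $e$, and is the identity for $e=0$. Moreover $f-t$ is $2\pi$-periodic. So it preserves quasi-periodic tori, their invariant manifolds and transversality.

Set
\[
Q=(X,Y)=\nu^{-1}(x-x_L,y),\quad V=Q',\quad z=(Q,V),\quad
U(Q)=\nu^{-2}\big(\Omega(x,y)-\Omega(x_L,0)\big).
\]
With $\zeta=e\exp(if)$ we obtain an autonomous system in $\R^4\times\C$:
\begin{equation}\label{eq:sys}
Q'=V,\qquad V'=2(V_2,-V_1)+\frac{\nabla U(Q)}{1+\re\zeta},\qquad \zeta'=i\zeta .
\end{equation}
The invariant set $\{\zeta=0\}$ is the circular problem, and $\{|\zeta|=e\}$ is the five dimensional extended phase space of the elliptic problem. The plane $\{z=0\}$ is also invariant. The flow maps each slice $\{\zeta=\mathrm{const}\}$ to another one and preserves the symplectic form
\[
\sigma=d(V_1-Y)\wedge dX+d(V_2+X)\wedge dY
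\]
on the slices. The energy $E=\frac12|V|^2-U$, which for $e=0$ is $\nu^{-2}(H-H(L))$, satisfies
\begin{equation}\label{eq:E}
E'=-\frac{\re\zeta}{1+\re\zeta}\,\nabla U(Q)\cdot V .
\end{equation}

\subsection{Hill's Limit and the Eigenvalues}

\begin{lemma}\label{lem:lin}
The function $U$ extends analytically in $(Q,\nu)$ to a neighbourhood of $(0,0)$. For $0\le\mu<1$ the eigenvalues of \eqref{eq:sys} at the origin are $\pm\lambda$, $\pm i\omega_0$, $\pm i$, with $\lambda>0$ and $\omega_0>2$. The quadratic part of $E$ is positive definite on the eigenplane of $\pm i\omega_0$.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the value of $d_j$ at $L$, so that $\ell_1+\ell_2=1$. Up to a constant $\Omega=\sum m_j(d_j^2/2+1/d_j)$, and so $L$ is determined by
\begin{equation}\label{eq:L}
m_1(\ell_1^{-2}-\ell_1)=m_2(\ell_2^{-2}-\ell_2)=:F.
\end{equation}
Put $\ell_2=\nu\ell$ and divide by $\nu$. This gives an analytic equation $3\ell=\ell^{-2}+O(\nu)$, so $\ell$ is analytic at $\nu=0$.

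Since $(x_L,0)$ is a critical point, in forming $U$ we may subtract from each term of $\Omega$ its Taylor polynomial of degree one at that point. The first two terms are analytic near $(-1,0)$, so their remainders are divisible by $\nu^2$. The third term gives $\nu^{-2}m_2/d_2=((\ell+X)^2+Y^2)^{-1/2}$. Thus $U$ is analytic, and at $\nu=0$ it is the potential of Hill's problem:
\begin{equation}\label{eq:Hill}
U=\tfrac32(\ell+X)^2+\big((\ell+X)^2+Y^2\big)^{-1/2}+\mathrm{const},\qquad \ell^3=\tfrac13 .
\end{equation}

The quadratic part of $U$ is $\frac12(1+2c)X^2-\frac12(c-1)Y^2$, where $c=\sum m_j\ell_j^{-3}$. By \eqref{eq:L}, $c-1=F/(\ell_1\ell_2)$ and $1=m_1+m_2=F\sum\ell_j^2/(1-\ell_j^3)$. Therefore
\[
\frac1{c-1}=\sum_j\frac{\ell_j^3}{1+\ell_j+\ell_j^2}\le\frac{\ell_1+\ell_2}{3}=\frac13 .
\]
So $c\ge4$, and by continuity this holds at $\mu=0$ too. The squares of the eigenvalues in the $z$ directions are the roots of $(s-1-2c)(s-1+c)+4s$. This polynomial is negative at $s=0$, and at $s=-4$ it equals $9+5c-2c^2<0$. Hence one root is positive and the other is less than $-4$.

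Finally, the quadratic part of $E$ is conserved by the linear flow. Every nonzero linear oscillation crosses $\{X=0\}$, where this part equals $\frac12|V|^2+\frac12(c-1)Y^2>0$.
\end{proof}

\section{The Centre Manifold and its Normal Form}\label{sec:centre}

We recall the centre manifold theorem together with its invariant fibrations.

\begin{theorem}[\cite{HPS}, {\cite[Chapter 5]{SSTC}}]\label{th:cm}
Let $0$ be an equilibrium of a $C^\infty$ vector field with two simple real eigenvalues $\pm\lambda\neq0$ and all other eigenvalues on the imaginary axis. Fix $n\geq1$. In a small neighbourhood of $0$ there are locally invariant $C^n$ manifolds $W^{cu}$, $W^{cs}$ and $W^c=W^{cu}\cap W^{cs}$, tangent to the corresponding spectral subspaces. Every orbit which stays in the neighbourhood lies in $W^c$.

There are $C^n$ submersions $\pi^u:W^{cu}\to W^c$ and $\pi^s:W^{cs}\to W^c$ which fix $W^c$ and commute with the flow. Their fibres are the strong unstable and stable curves: the orbits of $p$ and $\pi^s(p)$ approach each other at a uniform exponential rate while the latter stays in the neighbourhood, and likewise for $\pi^u$ in negative time.
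\end{theorem}

For an invariant torus $T\subset W^c$, the manifolds $W^{u}(T)$ and $W^s(T)$ are the unions of the orbits through $(\pi^{u})^{-1}(T)$ and $(\pi^{s})^{-1}(T)$.

We apply the theorem to \eqref{eq:sys}, either for one fixed $\mu$ or for all small $\mu$ at once. In the second case we append the equation $\nu'=0$ and work at $\nu=0$, as Lemma \ref{lem:lin} allows. All objects then depend smoothly on $\nu$, and all estimates are uniform in $\nu$. Each construction below loses a bounded number of derivatives. We fix $n$ so large that at least ten remain, and use the word \emph{smooth} in this sense.

Let $h(r)$ be the value of $E$ on $l(r)$.

\begin{lemma}\label{lem:nf}
Near the origin $W^c$ has polar coordinates $(r,\varphi,\zeta)$, with $r\ge0$ and $\varphi\in\T=\R/2\pi\mathbb Z$, such that the orbits $l(r)$ are the circles $\{r=\mathrm{const},\ \zeta=0\}$, $\sigma=r\,dr\wedge d\varphi$ on each slice, and
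\begin{gather}
r'=r\,O(e^3),\qquad \varphi'=\omega(r)+e^2\beta(r)+O(e^3),\label{eq:nf}\\
E=h(r)+r^2\re(a^c\zeta).\label{eq:Ec}
\end{gather}
Here $e=|\zeta|$, and $\omega$, $\beta$ and $a^c=a^c(r,\varphi,\zeta)$ are smooth up to $r=0$. The terms $O(e^3)$ are of that size in the $C^6$ norm with respect to $(r,\varphi)$. Also $h'(r)=r\omega(r)$.
\end{lemma}

\begin{proof}
\emph{Coordinates.} The manifold $W^c$ contains $\{z=0\}$ and is a graph over $(w,\zeta)$, where $w$ lies in the eigenplane of $\pm i\omega_0$. This plane is symplectic, so the slices of $W^c$ are symplectic discs $D_\zeta$ through $z=0$. On $D_0$ the energy has a nondegenerate minimum, and its level curves are the Lyapunov orbits.

Let $(\xi,\vartheta)$ be the polar coordinates of $w$. Since $w'=0$ at $w=0$, the flow lifts smoothly to $\{\xi\geq0\}$. We have $\vartheta'\ne0$ because the linear part is elliptic. Define $\varphi(\xi,\vartheta)$ as $\omega$ times the time which the flow on $D_0$ takes from the ray $\vartheta=0$ to the point $(\xi,\vartheta)$. On $D_\zeta$ we have $\sigma=g(\xi,\varphi,\zeta)\,\xi\,d\xi\wedge d\varphi$, with $g$ smooth and nonzero. On $D_0$ we also have $\sigma=dE\wedge d\varphi/\omega$, so $g>0$. Put
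\[
I=\frac{r^2}2=\int_0^\xi g(s,\varphi,\zeta)\,s\,ds .
\]
Then $r/\xi$ is smooth and positive, and $\sigma=dI\wedge d\varphi$ on every $D_\zeta$. On $D_0$ we get $I=\int_0^E dE/\omega$, so $r$ is the radius of the Lyapunov orbit and $h'=r\omega$.

\emph{Hamiltonian.} Call a function \emph{admissible} if it is $r^2$ times a smooth function of $(r,\varphi,\zeta)$. The function $K=\int_0^I\varphi'\,dI$ is admissible and equals $h(r)$ at $\zeta=0$. Since the flow preserves $\sigma$, we have $\partial_II'+\partial_\varphi\varphi'=0$. Also $I'=0$ at $I=0$. Therefore $\varphi'=K_I$ and $I'=-K_\varphi$.

\emph{Averaging.} We carry out the following step for $d=1$ and then for $d=2$. Write the part of degree $d$ in the Taylor expansion of $K$ at $\zeta=0$ as
\[
\sum_{p+q=d}\ \sum_{j\in\mathbb Z}K_{pqj}(r)\exp(ij\varphi)\,\zeta^p\bar\zeta^q,
\]
and set
\[
\chi=\sum_{(j,\,p-q)\ne(0,0)}\frac{K_{pqj}(r)}{i\,(j\omega(r)+p-q)}\exp(ij\varphi)\,\zeta^p\bar\zeta^q .
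\]
For small $r$ the divisors are bounded away from zero, because $\omega_0>2\ge|p-q|$. So $\chi$ is real and admissible. The Hamiltonian vector field of an admissible function is smooth in $(r,\varphi)$ and tangent to $\{r=0\}$. Let $\psi_s$ be the flow of $\chi$ on each $D_\zeta$, and change coordinates by $\psi_1$, which is the identity on $D_0$. The new Hamiltonian is admissible and equals
\[
K\circ\psi_1-\int_0^1(\partial_f\chi)\circ\psi_s\,ds
=K-(\omega\partial_\varphi+\partial_f)\chi+O(|\zeta|^{d+1}),
\]
where $\partial_f(\zeta^p\bar\zeta^q)=i(p-q)\zeta^p\bar\zeta^q$. All terms of degree $d$ cancel, except the one with $j=0$ and $p=q$.

After both steps $K=h(r)+|\zeta|^2K_{110}(r)+r^2O(|\zeta|^3)$, which gives \eqref{eq:nf}. Finally $E$ is admissible, since it vanishes to second order on $\{z=0\}$, and it equals $h(r)$ at $\zeta=0$. Taylor's formula in $\zeta$ gives \eqref{eq:Ec}.
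\end{proof}

\section{KAM Theorem and the Surviving Lyapunov Orbits}\label{sec:kam}

We use the following quantitative form of Moser's invariant curve theorem.

\begin{theorem}[{\cite[Theorem 4.8]{DLS}}; see also \cite{He,FGKR}]\label{th:kam}
Let $P:[\frac14,1]\times\T\to\R\times\T$ be exact symplectic and $\delta$-close in $C^6$ to $(J,\varphi)\mapsto(J,\varphi+A(J))$. Assume that $|A'|\ge m$ and $\|A'\|_{C^5}\le C_0m$, where $0<m\le1$. If $\eta=\delta^{1/2}/m$ is small enough, then $P$ has a family of invariant circles $J=v(\varphi)$, indexed by a Cantor set of Diophantine rotation numbers, on which it is $C^3$ conjugate to rotations. They satisfy $\|v'\|_{C^2}\le C\eta$ and cover the annulus except for a set of area at most $C\eta$. The constant $C$ and the threshold for $\eta$ depend only on $C_0$.
\end{theorem}

\begin{theorem}\label{th:tori}
There are $\RH,e_0,\mu^*,C>0$ with the following property. Let $\mu<\mu^*$, or let $\mu$ be any $\mu_k$ which satisfies the twist condition. For $0<e<e_0$ there is a Cantor set $\Can\subset[0,\RH]$ such that:
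\begin{enumerate}
\item For each $\bar r\in\Can$ there is a quasi-periodic invariant torus $l^e(\bar r)\subset W^c\cap\{|\zeta|=e\}$, within distance $Ce$ of $l(\bar r)\times\T$. It is a graph
\begin{equation}\label{eq:flat}
r=\bar r+u_{\bar r}(\varphi,f),\qquad \|u_{\bar r}\|_{C^1}\le Ce^{3/2}/\bar r .
\end{equation}
\item For $e^{1/2}\le s\le\RH$ the set $[s,\RH]\setminus\Can$ has measure at most $Ce^{3/2}/s$. In particular $[0,\RH]\setminus\Can$ has measure $O(e^{1/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Appendix, $\omega_2\ne0$ at $\nu=0$. Hence $\omega_2$ is bounded away from zero, and Lemma \ref{lem:nf} holds uniformly, on some interval $0\le\mu\le\mu^*$. Only finitely many $\mu_k$ lie outside this interval. We can therefore choose one $\RH$ such that, for all our masses, the lemma applies for $r\le2\RH$ and $|\omega'(r)|/r$ lies there between two fixed positive constants.

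Let $P$ be the time $2\pi$ map on the disc $D_e$. It preserves area and fixes the centre, so it is exact symplectic. For each $\rho=2^{-j}\RH\ge e^{1/2}$, $j\geq0$, use the coordinate $J=r^2/\rho^2\in[\frac14,1]$ on the annulus $\rho/2\le r\le\rho$. By \eqref{eq:nf}, $P$ is $O(e^3)$-close in $C^6$ to the twist map with
\[
A(J)=2\pi\,(\omega+e^2\beta)(\rho\sqrt J).
\]
We have $|A'|\geq\mathrm{const}\cdot\rho^2$ and $\|A'\|_{C^5}=O(\rho^2)$. So Theorem \ref{th:kam} applies for all $e$ below a uniform $e_0$, with $\eta$ of order $e^{3/2}/\rho^2\le e^{1/2}$.

Label each invariant circle by the number $\bar r$ for which it encloses the area $\pi\bar r^2$, and let $\Can$ be the set of labels. A gap $(\bar r_1,\bar r_2)$ of $\Can$ corresponds to an uncovered annulus of area $\pi(\bar r_2^2-\bar r_1^2)$. Therefore $[\rho/2,\rho]\setminus\Can$ has measure $O(\rho\eta)=O(e^{3/2}/\rho)$. Summing over $\rho\geq s$ gives the second claim.

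Let $l^e(\bar r)$ be the union of the orbits through the circle labelled $\bar r$. For $0\le f\le2\pi$ the time $f$ map is $O(e^3)$-close in $C^1$ to the shear $(J,\varphi+fA(J)/2\pi)$. It thus takes the circle to a graph $r=\bar r+u(\varphi,f)$ with $u$ and $u_\varphi$ of size $O(\rho\eta)$. Invariance gives $u_f=r'-u_\varphi\varphi'=O(\rho\eta)$, which proves \eqref{eq:flat}. Since $\rho\eta=O(e)$ and the coordinates are smooth in $\zeta$, the torus is $O(e)$-close to $l(\bar r)\times\T$.
\end{proof}

\section{Melnikov Argument}\label{sec:mel}

From now on $\mu=\mu_k$ is fixed, and constants may depend on it. Let $Q^0(t)$ be the loop $q^0(t)$ in the coordinates $Q$.

\subsection{The Melnikov Integral in Pulsating Coordinates}

\begin{lemma}\label{lem:M}
$\displaystyle M'_\mu(0)=-\int_{-\infty}^{\infty}U(Q^0(t))\exp(it)\,dt$.
\end{lemma}

\begin{proof}
Write $G=G_c\cos t+G_s\sin t$, and put $Z=\frac12(x^2+y^2)$, $\Pi=\Omega-Z$ and $\Theta=xp_y-yp_x$. Then $H=\frac12|p|^2-\Theta-\Pi$. Along any solution of the circular problem
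\[
\dot\Theta=x\Pi_y-y\Pi_x=\tfrac12G_s,\qquad
\ddot Z=|p|^2+x\Pi_x+y\Pi_y=2H+2\Theta+\Pi-G_c .
\]
Consequently
\[
G=\Omega\cos t+\frac d{dt}\Big[(2H+2\Theta-Z)\sin t-\dot Z\cos t\Big].
\]
Subtract this identity at $L$ from the identity along $q^0$, and integrate over $(-\infty,0]$. The difference of the brackets tends to zero at $-\infty$. It vanishes at $t=0$, where $\dot Z=xp_x+yp_y=0$. So \eqref{eq:M} equals $-2\int_{-\infty}^0U(Q^0(t))\cos t\,dt$. This is the claim, because $U(Q^0(t))$ is even and decays exponentially.
\end{proof}

\subsection{The Change of Radius along an Excursion}

Let $p_0$ be the point of $\{\zeta=0\}$ which corresponds to $q^0(0)$. Transport $W^{cu}$ and $W^{cs}$ by the flow along the two halves of the loop. We obtain small smooth hypersurfaces $N^u$ and $N^s$ through $p_0$. The submersions $\pi^u$ and $\pi^s$ extend to them by commutation with the flow, and they send $p_0$ to the origin. They preserve $\zeta$, since $|\zeta_1-\zeta_2|$ is constant along any pair of orbits. We write
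\[
\pi^u=(r^-,\varphi^-,\zeta),\qquad \pi^s=(r^+,\varphi^+,\zeta).
\]

\begin{lemma}\label{lem:jump}
On the part of $N^u\cap N^s$ where $r^\pm>0$ we have
\[
h(r^+)-h(r^-)=\re(a\zeta),
\]
where $a$ is smooth and $a(p)\to-iM'_\mu(0)$ as $p\to p_0$.
\end{lemma}

\begin{proof}
For $\zeta=0$ the energy is conserved, so it is constant on the fibres of $\pi^u$ and $\pi^s$. Since $\zeta$ is a submersion on $N^u$ and on $N^s$, Taylor's formula gives smooth complex functions $a^u,a^s$ with
\[
E-E\circ\pi^u=\re(a^u\zeta)\ \text{ on }N^u,\qquad
E\circ\pi^s-E=\re(a^s\zeta)\ \text{ on }N^s .
\]
By \eqref{eq:Ec} the required identity holds with
\[
a=a^u+a^s+(r^-)^2\,a^c\circ\pi^u-(r^+)^2\,a^c\circ\pi^s,
\]
and this tends to $a^u(p_0)+a^s(p_0)$ as $p\to p_0$.

To find $a^u(p_0)$, choose points $p_\zeta\in N^u$ in the fibres over $(z,\zeta)=(0,\zeta)$, with $p_\zeta\to p_0$ as $\zeta\to0$. Along the backward orbit of $p_\zeta$ the component $z$ tends to zero exponentially, uniformly in $\zeta$. Integrating \eqref{eq:E} along this orbit gives
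\[
\re\big(a^u(p_\zeta)\zeta\big)=E(p_\zeta)
=-\int_{-\infty}^0\frac{\re(\zeta\exp(it))}{1+\re(\zeta\exp(it))}\,\nabla U(Q(t))\cdot V(t)\,dt .
\]
Divide by $|\zeta|$ and let $\zeta\to0$ along rays. By dominated convergence
\[
a^u(p_0)=-\int_{-\infty}^0\exp(it)\,\frac d{dt}U(Q^0(t))\,dt .
\]
In the same way $a^s(p_0)$ is given by this expression with the integral over $[0,\infty)$. Add the two, integrate by parts, and apply Lemma \ref{lem:M}.
\end{proof}

\subsection{Transversal Intersections}

\begin{proposition}\label{prop:trans}
Assume the twist and Melnikov conditions. There is $R(\mu)\in(0,\min(\mu^{1/3},\RH)]$ such that for every compact interval $\mathcal I\subset(0,R(\mu))$ there are $\gamma,e_1>0$ with the following property. If $0<e<e_1$, $r_1,r_2\in\Can\cap\mathcal I$ and $|r_1-r_2|\le\gamma e$, then $W^u(l^e(r_1))$ and $W^s(l^e(r_2))$ have a transversal intersection in $\{|\zeta|=e\}$.
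\end{proposition}

\begin{proof}
For small $r_*>0$ let $p_*=(z_*,0)\in N^u\cap N^s$ be the transversal homoclinic point of $l(r_*)$ given by Theorem \ref{th:LMS}. It tends to $p_0$ as $r_*\to0$. By Lemma \ref{lem:jump} we can choose $R(\mu)$ so that $a(p_*)\ne0$ for all $r_*<R(\mu)$. By compactness it suffices to treat $r_1,r_2$ in a small neighbourhood, independent of $e$, of one such $r_*$.

Let $\Sigma\subset\R^4$ be a hyperplane through $z_*$ transversal to the flow. In the space $\{\zeta=0\}$ consider the four hypersurfaces cut out by $N^u$, $N^s$, $\Sigma$ and $\{E=h(r_*)\}$. We have $E=h(r^-)$ on the first and $E=h(r^+)$ on the second, and $h'(r_*)>0$. A vector tangent to all four at $z_*$ is therefore tangent to $W^u(l(r_*))$ and to $W^s(l(r_*))$. By transversality it is parallel to the flow, and being tangent to $\Sigma$ it is zero.

By the implicit function theorem the set
\[
\Gamma=N^u\cap N^s\cap(\Sigma\times\C)
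\]
is thus a transversal intersection near $p_*$, with coordinates $(E,\zeta)$, or equivalently $(r^-,\zeta)$. Lemma \ref{lem:jump} and $h'>0$ give
\begin{equation}\label{eq:b}
r^+=r^-+\re\big(b(r^-,\zeta)\,\zeta\big)\quad\text{on }\Gamma,
\end{equation}
with $b$ smooth and $b(r_*,0)\ne0$. Shrink $\Gamma$ so that $|b|\geq2\gamma$ for some $\gamma>0$.

The annulus $\Gamma_e=\Gamma\cap\{|\zeta|=e\}$ has coordinates $(r^-,f)$, in which $\varphi^\pm$ have derivatives bounded uniformly in $e$. A point of $\Gamma_e$ lies on $W^u(l^e(r_1))$ if $F_1=0$, and on $W^s(l^e(r_2))$ if $F_2=0$, where
\[
F_1=r^--r_1-u_{r_1}(\varphi^-,f),\qquad F_2=r^+-r_2-u_{r_2}(\varphi^+,f).
\]
By \eqref{eq:flat} the set $F_1=0$ is a graph over $f\in\T$, of the form $r^-=r_1+O(e^{3/2})$ in the $C^1$ norm. Along this graph, \eqref{eq:flat} and \eqref{eq:b} give
\[
\frac{F_2}{e}=\frac{r_1-r_2}{e}+\re\big(b(r_1,0)\exp(if)\big)+O(e^{1/2}),
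\]
again in the $C^1$ norm. The constant term has modulus at most $\gamma$, and the sine wave has amplitude at least $2\gamma$. So for small $e$ this function of $f$ has a simple zero. At the corresponding point $F_1=F_2=0$, and $dF_1,dF_2$ are independent on $\Gamma_e$.

Take a vector tangent to both invariant manifolds at this point. After subtracting a multiple of the vector field it is tangent to $\Sigma\times\C$, and hence to $\Gamma_e$. It is annihilated by $dF_1$ and $dF_2$, so it vanishes. The two three dimensional tangent spaces therefore meet in a line, and they span the five dimensional tangent space of $\{|\zeta|=e\}$.
\end{proof}

\section{Transition Chains and the Main Theorem}\label{sec:main}

Invariant tori $T_1,\dots,T_N$ form a \emph{transition chain} if $W^u(T_i)$ and $W^s(T_j)$ have a transversal intersection whenever $|i-j|\le1$. This includes homoclinic connections, and heteroclinic connections in both directions. An \emph{itinerary} is a sequence $(i_n)_{n\in\mathbb Z}$ in $\{1,\dots,N\}$ with $|i_{n+1}-i_n|\le1$.

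As in \cite{CZ}, we pass from chains to orbits by a general shadowing theorem. We need only the following special case.

\begin{theorem}[Gidea and Robinson \cite{GR}]\label{th:shadow}
Let $P$ be a smooth symplectic map in dimension four, with a compact normally hyperbolic invariant annulus on which it is an area preserving twist map. Let $T_1,\dots,T_N$ be a transition chain of essential invariant $C^3$ circles in this annulus. Suppose that on each of them $P$ is $C^3$ conjugate to an irrational rotation, and that each is a $C^1$ limit from both sides of other such circles. Then for any itinerary $(i_n)$ and any numbers $\epsilon_n>0$ there are a point $p$ and increasing integers $t_n$ such that $\operatorname{dist}(P^{t_n}(p),T_{i_n})<\epsilon_n$ for all $n\in\mathbb Z$.
\end{theorem}

\begin{theorem}\label{th:main}
There are $\RH,e_0>0$, independent of $k$, such that the following holds for every $\mu=\mu_k$ which satisfies the twist condition.
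\begin{enumerate}
\item For $0<e<e_0$ there is a Cantor set $\Can\subset[0,\RH]$ such that the orbits $l(r)$, $r\in\Can$, are perturbed to invariant tori $l^e(r)$ in the extended phase space.
\item If $M'_\mu(0)\ne0$, there is a radius $0<R(\mu)\le\mu^{1/3}$ with the following property. For every interval $\mathcal I=[r_a,r_b]$ with $0<r_a<r_b<R(\mu)$ and all sufficiently small $e>0$, there are radii $r_1<\dots<r_N$ in $\Can\cap\mathcal I$ whose tori form a transition chain, and
\[
r_1=r_a+O(e),\qquad r_N=r_b+O(e),\qquad r_{i+1}-r_i=O(e).
\]
In particular an initial part of the chain has $r_j-r_1=(e\mu^{-1/3})^{1/2}+O(e)$.
\item For any itinerary $(i_n)$ and any $\epsilon_n>0$ there is an orbit which passes, in order, within $\epsilon_n$ of the tori $l^e(r_{i_n})$. In particular the energy can move back and forth between $h(r_a)+O(e)$ and $h(r_b)+O(e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
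The first claim is contained in Theorem \ref{th:tori}.

For the second, take $R(\mu)$ and $\gamma$ from Proposition \ref{prop:trans}. Divide $\mathcal I$ into equal intervals of length between $\gamma e/4$ and $\gamma e/2$. The set $\mathcal I\setminus\Can$ has measure $O(e^{3/2})$, and all but countably many points of $\Can$ are limits of $\Can$ from both sides. So for small $e$ we can pick such a point $r_i$ in the interior of each interval. Then $0<r_{i+1}-r_i\le\gamma e$, and by the proposition the tori form a transition chain. For the initial part, stop at the first $j$ with $r_j-r_1\geq(e\mu^{-1/3})^{1/2}$.

For the third, let $P$ be the time $2\pi$ map on the slice $\{\zeta=e\}$. Two invariant circles, with labels below $r_a$ and above $r_b$, bound a compact invariant annulus in $D_e$. It is normally hyperbolic, because near the equilibrium the normal rates of $W^c$ are close to $\pm\lambda$ and its tangential rates are close to zero. By \eqref{eq:nf}, $P$ is a twist map on it. The flow carries the transversal intersections to the slice. The bounds of Theorem \ref{th:kam} make each circle of the chain a $C^1$ limit of its neighbours from both sides. So Theorem \ref{th:shadow} applies. Finally, $E=h(r_i)+O(e)$ on $l^e(r_i)$ by \eqref{eq:Ec} and \eqref{eq:flat}.
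\end{proof}

\section{Concluding Remarks}

Capi\'nski and Zgliczy\'nski ask whether the large gaps between the tori can be crossed. Theorem \ref{th:tori} shows that, for small $e$, a fixed compact interval of positive radii contains no such gaps. The reason is the inequality $\omega_0>2$.

The twist and Melnikov conditions are hypotheses here, as they are in \cite{CZ}. The first holds for all large $k$ by the Appendix. The second is checked numerically in \cite{CZ} for $k\le13$, and we add nothing to its verification. As in \cite{CZ}, the radius $R(\mu)$ and the smallness of $e$ required for the chains depend on $k$. Uniform bounds would need uniform control of the flow along the loops, whose flight time grows with $k$.

\section*{Appendix. The Twist in Hill's Problem}

We show that $\omega_2\ne0$ at $\nu=0$ by the classical Lindstedt expansion (compare \cite{Ri}). Take $\ell$ as the unit of length in \eqref{eq:Hill}. Up to third order the equations of motion are
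\begin{align*}
X''-2Y'-9X&=-9X^2+\tfrac92Y^2+12X^3-18XY^2,\\
Y''+2X'+3Y&=9XY-18X^2Y+\tfrac92Y^3 .
\end{align*}
Put $s=\sqrt7$. The linear equations have the solution $(\cos\omega_0t,-b\sin\omega_0t)$, where
\[
\omega_0^2=2s-1,\qquad b\,\omega_0=s+4,\qquad \omega_0/b=s-2,\qquad b^2=2s+5 .
\]
Let $\alpha$ be the amplitude of the first harmonic of $X$ on a Lyapunov orbit. The quadratic terms force only the harmonics $0$ and $2$, so with $\theta=(\omega_0+\tau\alpha^2+\dots)t$ we have
\[
X=\alpha\cos\theta+\alpha^2(A_0+A_2\cos2\theta)+O(\alpha^3),\qquad
Y=-b\,(\alpha\sin\theta+\alpha^2B_2\sin2\theta)+O(\alpha^3).
\]
At order $\alpha^2$ the equations give $A_0=-(2s+3)/4$ and
\[
(8s+5)A_2-4(s+4)B_2=\tfrac94(2s+7),\qquad
4(s-2)A_2-(8s-7)B_2=\tfrac92 .
\]
To four decimals, $A_0=-2.0729$, $A_2=0.9011$ and $B_2=-0.1533$.

At order $\alpha^3$ the first harmonics of the right hand sides are $C_1\cos\theta$ and $-bC_2\sin\theta$, where
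\begin{align*}
C_1&=-18A_0-9A_2+\tfrac92b^2B_2+9-\tfrac92b^2\in(-15.3,-15.1),\\
C_2&=9A_0-\tfrac92A_2+\tfrac92B_2-\tfrac92+\tfrac{27}8b^2\in(6.8,6.9).
\end{align*}
The linear operator on the left is symmetric on periodic functions of $\theta$ and annihilates $(\cos\theta,-b\sin\theta)$. Pairing the equations with this function gives
\[
-2\big(\omega_0(1+b^2)-2b\big)\,\tau=C_1+b^2C_2 .
\]
The right hand side is positive because $b^2>10$, and the bracket is positive because $\omega_0>1$. Hence $\tau<0$; its value is about $-1.62$. Since $\alpha/r$ has a positive limit as $r\to0$, we conclude that $\omega_2<0$. (The coefficient reported in \cite{CZ} has the opposite sign. Both proofs use only that it is not zero.)

\end{document}
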